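# A short proof of the Levi–Seeliger theorem on the loop space homology of $BG_2(q)$ and $B\mathrm{Sol}(q)$, with a corrected Bockstein

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mod 2 loop space homology of $BG_2(q)^\wedge_2$ and $B\mathrm{Sol}(q)$ as Hopf algebras over the Steenrod algebra, together with their Bockstein spectral sequences. One argument covers both families. All the nontrivial commutators, and the Steenrod action on the top generator, follow from the non-vanishing of a single commutator. This reproves the theorems of Levi and Seeliger and corrects one Bockstein differential in each.

## 1. The theorem

Coefficients are $\mathbb F_2$ unless shown, and $\mathbb Z_2$ denotes the 2-adic integers. Fix an odd prime power $q$ and put $r=\nu_2(q^2-1)\ge 3$. We treat two cases together:

- $m=2$: $B=(BG_2)^\wedge_2$ and $X=BG_2(q)^\wedge_2$;
- $m=3$: $B=BDI(4)$ and $X=B\mathrm{Sol}(q)$.

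Put $N=2^{m+1}$, $G=\Omega B$, $A=H_*(\Omega G)$ and $H=H_*(\Omega X)$.

**Theorem.** *There are classes $u_1,\dots,u_m$, $e$ and $z=v_0,v_1,\dots,v_m$ in $H$, of degrees*
$$|u_i|=N-2^i-2,\qquad |e|=2N-6,\qquad |v_i|=N-2^i-1,$$
*with the following properties.*

**(a)** *$A=\mathbb F_2[u_1,\dots,u_m,e]/(u_m^2)$ is a Hopf subalgebra of $H$, and $H$ is the free $A$-module on the square-free monomials in $v_0,\dots,v_m$.*

**(b)** *Each $v_i^2$ is zero, and*
$$[u_{i+1},z]=u_i^2\quad(1\le i<m),\qquad [u_1,z]=e+u_mu_{m-1}^2,\qquad [e,z]=u_{m-1}^4 .$$
*All other pairs of generators commute.*

**(c)** *$\bar\Delta u_1=u_m\otimes u_m$ and $\bar\Delta z=v_m\otimes v_m$. The other generators are primitive.*

**(d)** *$Sq_*^{2^i}v_i=v_{i+1}$ for $0\le i<m$, $Sq_*^{2^i}u_i=u_{i+1}$ for $1\le i<m$, and $Sq^2_*e=u_1^2$. All other values of the operations $Sq_*^{2^k}$ on generators are zero.*

**(e)** *The homology Bockstein spectral sequence is determined by*
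$$\beta^1z=v_1,\qquad \beta^{r-1}(v_1z)=e,\qquad \beta^{r+i-2}v_i=u_i\quad(2\le i\le m),\qquad \beta^{r+m-1}(u_mv_m)=u_1 .$$
*The differential is zero on all other pages, and $E^{r+m}=\mathbb F_2$.*

The table gives the names used by Levi and Seeliger [LS]. Their subscripts are the degrees, so the table also serves for checking degree counts below.

| | $u_3$ | $u_2$ | $u_1$ | $e$ | $v_3$ | $v_2$ | $v_1$ | $z$ |
|---|---|---|---|---|---|---|---|---|
| $m=2$ | | $a_2$ | $a_4$ | $b_{10}$ | | $x_3$ | $x_5$ | $z_6$ |
| $m=3$ | $a_6$ | $b_{10}$ | $c_{12}$ | $e_{26}$ | $y_7$ | $y_{11}$ | $y_{13}$ | $y_{14}$ |

### The correction

The Theorem contains every assertion of the two main theorems of [LS], with one exception. They place the differential $v_1z\mapsto e$ on page $r$, written $r_2$ for $G_2(q)$ and $r_4-1$ for $\mathrm{Sol}(q)$. **That entry is incorrect: the differential occurs on page $r-1$.** (All references to [LS] are to the arXiv version.)

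In the path fibration over $G_2$, they find that the integral class $\chi_{11}$ supports a nonzero $d_3$, but then let $\chi_{11}$ itself transgress. Lemma 5 supplies the missing factor of 2. The same shift to page $r-1$ is known in the Bockstein spectral sequence of $X$ itself [Kl; Gr, §1].

### Previous work and what is new

The proof in [LS] is the only one I know. It treats the two families separately. It relies on the rings $H^*(X)$ as computed by Grbić [Gr], following Kleinerman and Milgram for $G_2(q)$. Kishimoto–Kono [KK] and Kaji [Ka] obtain those rings by a mapping torus method, and [LS] remark that this method would ease some of their calculations. The untwisted analogue, the adjoint action of $G$ on $H_*(\Omega G)$, was studied by Kono–Kozima [KoK] and Hamanaka [Ha].

Besides treating both families at once, the present proof removes the following steps.

1. To find the Steenrod action on $e$, [LS] compute the cohomology of connected covers of $G_2$ and $DI(4)$, using Eilenberg–MacLane spaces and Smith's collapse theorem. We *define* $e$ by a commutator, and $Sq^2_*e$ follows from the Cartan formula.
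2. We do not use or compute the ring $H^*(X)$. One relation, known only up to an error term, suffices.
3. The integral Serre spectral sequences are replaced by two cochain identities (Lemmas 1 and 5).
4. The separate commutator computations are replaced by one list of primitives (Lemma 3).

From [LS] I keep two ideas: constraining commutators by coproducts and Steenrod squares, and detecting a commutator by a quadratic relation in $H^*(X)$. The mapping torus in Lemma 4 comes from [KK]. The use of the adjoint action to obtain Steenrod operations is in the spirit of [Ha].

## 2. Standard facts

Write $\sigma$ and $\sigma_*$ for the cohomology and homology suspensions. We use the following facts about the simply connected spaces $B$ and $G$; see [MT, DW, No].

**(F1)** $H^*B=\mathbb F_2[c_0,\dots,c_m]$ is the Dickson algebra, with $|c_i|=N-2^i$, $Sq^{2^i}c_{i+1}=c_i$ and $Sq^{N/2}c_{m-1}=c_{m-1}c_m$. Applying $Sq^1$ (if $m=2$) or $Sq^3$ (if $m=3$) to the last formula gives
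$$Sq^{|c_{m-1}|-1}c_{m-1}=c_0c_m. \tag{1}$$

**(F2)** With $x_i=\sigma c_i$, we have $H^*G=\Lambda[x_1,\dots,x_{m-1}]\otimes\mathbb F_2[x_m]/(x_m^4)$ and $x_0=x_m^2$. The ring $H_*G$ is exterior on the duals of $x_0,\dots,x_m$.

**(F3)** The unstable Adams operation $\psi=\psi^q$ is a based self-equivalence of $B$. The algebra $H^*(G;\mathbb Z_2)\otimes\mathbb Q$ is exterior on classes of degree $2d-1$, where $d\in\{2,6\}$ if $m=2$ and $d\in\{4,6,14\}$ if $m=3$. On these classes $\Omega\psi$ acts by $q^d$.

By Friedlander [Fr, Theorem 12.2] for $m=2$, and by Benson's definition [Be, LO] for $m=3$, we may take
$$X=\{\gamma\colon[0,1]\to B\mid \gamma(1)=\psi\gamma(0)\}.$$
Evaluation at $0$ gives a fibration $G\to X\to B$, which loops to
$$\Omega G\xrightarrow{\ j\ }\Omega X\xrightarrow{\ p\ }G .$$

We also use three general facts.

- For a simply connected space $Y$, the cobar construction on $C_*Y$ computes the algebra $H_*(\Omega Y)$, over any coefficient ring. The bar construction on $C_*(\Omega Y)$ computes the coalgebra $H_*Y$. Words of length one give the suspensions [Ad, FHT].
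- In a connected commutative Hopf algebra over $\mathbb F_2$, a decomposable primitive is a square [MM, Proposition 4.21].
- The homology Bockstein spectral sequence $(E^s,\beta^s)$ of a loop space consists of differential Hopf algebras, and is dual to the cohomology one $(E_s,\beta_s)$. If $s\ge2$ and $x\in E_s$ has even degree, then $\beta_{s+1}(x^2)=x\,\beta_sx$ [Br].

## 3. The module structure and the primitives

### The fibre

By (F2), the word-length spectral sequence of the cobar construction on $C_*G$ has
$$E^2=\operatorname{Ext}_{H^*G}(\mathbb F_2,\mathbb F_2)=\mathbb F_2[u_1,\dots,u_m,e']/(u_m^2).$$
Here $u_i\in\operatorname{Ext}^1$ is dual to $[x_i]$. The class $e'\in \operatorname{Ext}^2$, of total degree $2N-6$, is dual to $[x_m^2|x_m^2]=[x_0|x_0]$. Everything has even total degree, so the spectral sequence collapses. Lift the generators to $A$, which is commutative because $\Omega G$ is a double loop space.

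In positive degrees at most $N-3$, the $u_i$ form a basis of $A$, with dual basis $\sigma x_i$. Since $|u_m^2|=|u_1|$ and $\sigma x_1$ annihilates products, $u_m^2=0$. Thus
$$A=\mathbb F_2[u_1,\dots,u_m,e']/(u_m^2).$$

By (F1), $Sq_*^{2^i}u_i=u_{i+1}$. Also $(\sigma x_m)^2=Sq^{|u_m|}\sigma x_m=\sigma x_1$, where for $m=3$ we use $Sq^6=Sq^2Sq^4+Sq^5Sq^1$. So $\bar\Delta u_1=u_m\otimes u_m$. The other $u_i$ are primitive for degree reasons. It follows that
$$\bar\Delta(u_mu_{m-1}^2)=u_m\otimes u_{m-1}^2+u_{m-1}^2\otimes u_m\neq0. \tag{2}$$

### The total space

For $d$ as in (F3), the group $H^{2d-1}G$ is one-dimensional and $H^{2d-2}G=H^{2d}G=0$. Hence $H^{2d-1}(G;\mathbb Z_2)\cong\mathbb Z_2$ and $H^{2d}(G;\mathbb Z_2)=0$. We use normalized cochains.

**Lemma 1.** *Let $\xi$ be a $\mathbb Z_2$-cocycle generating $H^{2d-1}(G;\mathbb Z_2)$. There is a $\mathbb Z_2$-cochain $\tau$ on $\Omega X$ such that $\delta\tau=(q^d-1)p^*\xi$ and $j^*\tau$ represents $\sigma\xi$.*

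*Proof.* By (F3), $(\Omega\psi)^*\xi=q^d\xi+\delta\theta$ for some cochain $\theta$. The paths defining $X$ give a homotopy from $p$ to $\Omega\psi\circ p$. Its prism operator $P$ satisfies $\delta P\xi=p^*(\Omega\psi)^*\xi-p^*\xi$. Put $\tau=P\xi-p^*\theta$. On the fibre the homotopy is the evaluation map $[0,1]\times\Omega G\to G$, so $j^*\tau$ represents $\sigma\xi$. ∎

For even $d$ we have $\nu_2(q^d-1)=r+\nu_2(d)-1$. Taking $2d-1=|x_i|$ and reducing mod 2, we obtain classes $\tau_i\in H^*(\Omega X)$ which survive to $E_{r+i-2}$ and satisfy
$$j^*\tau_i=\sigma x_i,\qquad \beta_{r+i-2}\,\tau_i=p^*x_i\qquad(2\le i\le m). \tag{3}$$

**Lemma 2.** *The map $p_*$ is onto, $j_*$ is injective, and $H$ is a free $A$-module on any lifts of a homogeneous basis of $H_*G$.*

*Proof.* The class $\tau_m$ and its iterated Steenrod squares restrict to all of $\sigma x_1,\dots,\sigma x_m$. So $j^*$ is onto in degrees at most $N-3$. In the cohomology Serre spectral sequence of $p$, every class of total degree at most $N-3$ is therefore a permanent cycle. Hence $p^*$ is injective, and $p_*$ is onto, in degrees at most $N-2$.

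The ring $H_*G$ is generated in those degrees, so $p_*$ is onto. The homology Serre spectral sequence is $A$-linear and its base row survives, so it collapses. ∎

In particular, in positive degrees at most $N-2$, a basis of $H$ consists of the $u_i$, lifts $v_i$ of the generators of $H_*G$, the product $u_mv_m$, and, if $m=2$, the product $u_1u_2$. We now fix the lifts.

For $i\ge2$, $H$ is one-dimensional in degrees $|u_i|$ and $|v_i|$. So $v_i$ is unique, and it is primitive for degree reasons. Dualizing (3),
$$v_i\text{ survives to }E^{r+i-2}\quad\text{and}\quad \beta^{r+i-2}v_i=u_i\qquad(2\le i\le m). \tag{4}$$
Thus $Sq^1_*v_i=0$ for $i\ge2$. By degree, all positive Steenrod squares then kill $u_m$ and $v_m$.

Since $x_0=x_m^2$, a lift $z=v_0$ has $\bar\Delta z=v_m\otimes v_m$, apart from a possible term $u_1\otimes u_2+u_2\otimes u_1=\bar\Delta(u_1u_2)$ when $m=2$. Remove that term, if present, by adding $u_1u_2$ to $z$. Finally put $v_1=Sq^1_*z$, which is primitive by the Cartan formula. For $1\le i<m$, uniqueness of $v_{i+1}$ gives $Sq_*^{2^i}v_i=v_{i+1}$.

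**Lemma 3.** *Let $w\in H$ be a nonzero primitive with $p_*w=0$ and $|w|<2N$. Then $w$ is one of $u_2,\dots,u_m,\ u_1^2,\dots,u_{m-1}^2$, or an indecomposable element of $A$ of degree $2N-6$. In particular*
$$|w|\in\{2,8,10\}\quad(m=2),\qquad |w|\in\{6,10,20,24,26\}\quad(m=3).$$
*There is at most one such $w$ in each degree.*

*Proof.* Write $w=\sum\alpha_Iv_I$, with $0\ne\alpha_I\in A$ and the $v_I$ distinct ordered square-free monomials. The part of $(1\otimes p_*)\Delta w$ of highest degree in the second factor is $\sum\alpha_I\otimes p_*v_I\ne0$, summed over the $v_I$ of highest degree. But $(1\otimes p_*)\Delta w=w\otimes1$. Hence $w\in A$.

So $w$ is indecomposable in $A$ or is a square. The nonzero squares in this range are $u_1^2,\dots,u_{m-1}^2$, and $u_1$ is not primitive. The two indecomposable elements of degree $2N-6$ differ by $u_mu_{m-1}^2$, so by (2) at most one of them is primitive. ∎

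## 4. One nonzero commutator

**Lemma 4.** $[u_m,z]\neq0$.

*Proof.* Let $T=([0,1]\times B)/\big((0,b)\sim(1,\psi b)\big)$ be the mapping torus, and let $\iota$ denote the generator of $H^1(S^1)$ and its pullbacks. Each $c_i$ is the only nonzero class in its degree, so $\psi^*$ is the identity on $H^*B$. By the Wang sequence, $H^*T\to H^*B$ is onto with kernel $\iota H^*T$. Choose lifts $\tilde c_i$ of the $c_i$. By (1),
$$Sq^{|c_{m-1}|-1}\tilde c_{m-1}=\tilde c_0\tilde c_m+\iota\tilde\rho \tag{5}$$
for some $\tilde\rho$. Its restriction $\rho\in H^*B$ has degree $10$ or $22$, and so is decomposable.

The map $S^1\times X\to T$, $(t,\gamma)\mapsto(t,\gamma(t))$, pulls $\tilde c_i$ back to $c_i+\iota t_i$ for some $t_i\in H^*X$. Here classes on $B$ keep their names on $X$. On the fibre $G\subset X$ this map is evaluation of loops, so $t_i$ restricts to $\sigma c_i=x_i$. Pull back (5) and compare coefficients of $\iota$:
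$$c_0t_m=t_{m-1}^2+t_0c_m+\rho. \tag{6}$$
The right side is a sum of products of two classes, each of degree at least $N/2$.

Suppose $[u_m,z]=0$. Choose representing cycles $u$ and $v$ for $u_m$ and $z$, and a chain $w$ with $\partial w=uv+vu$. Then $[u|v]+[v|u]+[w]$ is a cycle in the bar construction on $C_*(\Omega X)$. Its class $\zeta\in H_*X$ satisfies
$$\bar\Delta\zeta=\sigma_*u_m\otimes\sigma_*z+\sigma_*z\otimes\sigma_*u_m .$$
Since $|\sigma_*u_m|=N/2-1$, the right side of (6) vanishes on $\zeta$. The left side gives
$$\langle c_0,\sigma_*z\rangle\,\langle t_m,\sigma_*u_m\rangle=\langle x_0,p_*z\rangle\,\langle\sigma x_m,u_m\rangle=1,$$
a contradiction. ∎

## 5. Proof of (a)–(d)

As $H_*G$ is exterior, $p_*$ kills all commutators and all squares of positive degree. So Lemma 3 applies to those that are primitive and of degree less than $2N$. We use the following identity:
$$\bar\Delta g=0,\quad\bar\Delta f=w\otimes w\quad\Longrightarrow\quad\bar\Delta[g,f]=[g,w]\otimes w+w\otimes[g,w]. \tag{7}$$

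**Step 1: $v_1,\dots,v_m$ commute with every $u_k$ and $v_k$.** Let $i\ge1$. For $k\ge2$, the commutator $[v_i,u_k]$ is primitive of odd degree, hence zero. By (7), the same then holds for $[v_i,u_1]$.

Likewise $[v_m,z]$ is an odd primitive by (7), hence zero. Applying Steenrod squares gives $[v_m,v_i]=0$. Then (7) makes each $[v_i,z]$ an odd primitive, hence zero. Applying $Sq^1_*$ gives $[v_i,v_1]=0$. Since $m\le3$, this covers all pairs.

It follows that any two elements of degree less than $|z|$ commute. So the Cartan formula gives
$$Sq_*^{2^i}[u_i,z]=[u_{i+1},z]\qquad(1\le i<m). \tag{8}$$

**Step 2: the commutators $[u_i,z]$ and the class $e$.** By Lemma 4 and (8), every $[u_i,z]$ is nonzero. For $i\ge2$ it is primitive by (7) and has degree $2|u_{i-1}|$. By Lemma 3 it equals $u_{i-1}^2$.

By Step 1, $\bar\Delta[u_1,z]=u_m\otimes[u_m,z]+[u_m,z]\otimes u_m$, which is the expression in (2). Therefore
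$$e:=[u_1,z]+u_mu_{m-1}^2$$
is primitive. We have $Sq^2_*(u_mu_{m-1}^2)=u_m(Sq^1_*u_{m-1})^2=0$, so (8) gives
$$Sq^2_*e=[u_2,z]=u_1^2\ne0 .$$
By Lemma 3, $e$ is an indecomposable element of $A$, and we use it as a generator in place of $e'$. This proves (a) and (c). By Step 1 and its definition, $e$ commutes with $v_1,\dots,v_m$.

**Step 3: the squares and $[e,z]$.** For $i\ge2$, the square $v_i^2$ is primitive, of degree $6$ if $m=2$ and of degree $14$ or $22$ if $m=3$. So it is zero. Hence $z^2$ is primitive, of degree $12$ or $28$, and is also zero. The primitive $v_1^2$ is $0$ or $e$. Since $Sq^2_*(v_1^2)=[v_1,v_2]=0$, it is $0$.

The derivation $D=[-,z]$ satisfies $D^2=[-,z^2]=0$, and $e=Du_1+u_mDu_m$. So $De=(Du_m)^2=u_{m-1}^4$. This proves (b).

**Step 4: the remaining Steenrod squares.** Let $g$ be a generator, and consider a value $Sq_*^{2^k}g$ not listed in (d). It is primitive, because positive squares kill $u_m$ and $v_m$. It is killed by $p_*$, either because $g\in A$ or for degree reasons. By instability it is zero if $2^k>|g|/2$.

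Comparing degrees with Lemma 3 leaves only $Sq^1_*v_i$ for $i\ge2$, which vanishes by (4), and $Sq^4_*z$ for $m=3$. In the latter case $H^{10}(\Omega X)$ is spanned by $Sq^4\tau_3$, and
$$Sq^4Sq^4\tau_3=Sq^7Sq^1\tau_3+Sq^6Sq^2\tau_3=0,$$
by (3) and because $H^8(\Omega X)=0$. So $Sq^4_*z=0$. This proves (d). ∎

## 6. Proof of (e)

Since $A$ is concentrated in even degrees, $H^*(\Omega G;\mathbb Z_2)$ is torsion-free, and the elements of $A$ are permanent cycles in the Bockstein spectral sequence of $\Omega X$.

**Lemma 5.** *There is a generator $\xi$ of $H^{2N-5}(G;\mathbb Z_2)$ with $\sigma\xi=2\varepsilon$, where the mod 2 reduction of $\varepsilon$ takes the value $1$ on $e$.*

*Proof.* As $Sq^1x_1=x_0$, there are $\mathbb Z_2$-cochains $\alpha$ and $\eta$ on $G$, reducing to representatives of $x_1$ and $x_0$, with $\delta\alpha=2\eta$. As $H^{2N-4}(G;\mathbb Z_2)=0$, we can write $\eta^2=\delta\omega$. The cocycle $\xi=\alpha\eta-2\omega$ reduces to $x_1x_0\ne0$, so it is a generator.

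Regard bar words in cochains on $G$ as cochains on the cobar construction. Then $[\xi]$ represents $\sigma\xi$, and the coboundary of $[\alpha|\eta]$ is $\pm2[\eta|\eta]\pm[\alpha\eta]$. So $[\xi]$ is cohomologous to $2\varepsilon$, where
$$\varepsilon=\pm[\eta|\eta]-[\omega].$$
This is a cocycle, because $2\varepsilon$ is one and the cochain groups are torsion-free.

Mod 2, the length-two term of $\varepsilon$ represents $[x_0|x_0]$. The class $e$ is $e'$ or $e'+u_mu_{m-1}^2$. In either case it is represented by words of length at least two, with leading term dual to $[x_0|x_0]$. Hence $\langle\varepsilon,e\rangle=1$. ∎

**Page 1.** Let $C=A\otimes\Lambda[v_2,\dots,v_m]\subset H$. Then $H$ is $C$-free on $1,v_1,z,v_1z$. The derivation $\beta^1=Sq^1_*$ kills $C$ and sends $z$ to $v_1$. Thus
$$E^2=C\oplus Ch,\qquad h=[v_1z].$$
The class $h$ is primitive in $E^2$, since
$$\bar\Delta(v_1z)=\beta^1(z\otimes z+zv_m\otimes v_m+v_m\otimes zv_m).$$

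In degree $2N-6=|h|-1$, the page $E^2$ coincides with $A$. Indeed, the even part of $C$ is $A$ if $m=2$. If $m=3$ it is $A\oplus Av_2v_3$, where $|v_2v_3|=18$ and $A_8=0$. So $e$ is the only nonzero primitive of $E^2$ in this degree.

**Pages $2$ to $r-1$.** Apply Lemma 1 to the class $\xi$ of Lemma 5. Here $d=N-2$ and $\nu_2(q^d-1)=r$. The mod 2 class of the resulting $\tau$ is a $Sq^1$-cycle. It vanishes on $A$, because $j^*\tau$ represents $2\varepsilon$. By the previous paragraph it is zero in $E_2$, that is, it lies in the image of $Sq^1$.

We can therefore write $\tau=\kappa+2\tau'$, where $\kappa$ is a $\mathbb Z_2$-cocycle whose class is killed by 2. Since $H^*(\Omega G;\mathbb Z_2)$ is torsion-free, $j^*\tau'$ represents $\varepsilon$. Moreover
$$\delta\tau'=\tfrac12(q^d-1)\,p^*\xi .$$
So the mod 2 class of $\tau'$ survives to $E_{r-1}$, and
$$\langle\tau',e\rangle=1,\qquad \langle\beta_{r-1}\tau',h\rangle=\langle x_1x_0,\,p_*(v_1z)\rangle=1 .$$

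Let $2\le s\le r-1$, and suppose inductively that $E^s=E^2$. By (4), $\beta^s$ kills $C$. The class $\beta^sh$ is primitive, so it is a multiple of $e$. The coefficient is $\langle\tau',\beta^sh\rangle=\langle\beta_s\tau',h\rangle$, which is $0$ for $s<r-1$ and $1$ for $s=r-1$. Hence $\beta^{r-1}h=e$, and
$$E^r=C/(e)=\mathbb F_2[u_1,\dots,u_m]/(u_m^2)\otimes\Lambda[v_2,\dots,v_m].$$

**The remaining pages.** If $m=3$, the differential $\beta^rv_2=u_2$ from (4) cancels the factor $\mathbb F_2[u_2]\otimes\Lambda[v_2]$. So in both cases, with $s=r+m-2$,
$$E^s=\mathbb F_2[u_1]\otimes\Lambda[u_m,v_m],\qquad \beta^sv_m=u_m,\qquad E^{s+1}=\mathbb F_2[u_1]\otimes\Lambda[u_mv_m].$$
By (3) and Browder's formula, $\beta_{s+1}(\tau_m^2)=\tau_m\,p^*x_m$. This class takes the value $1$ on $u_mv_m$. Hence $\beta^{s+1}(u_mv_m)=u_1$ and $E^{s+2}=\mathbb F_2$. This completes the proof of the Theorem. ∎
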